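# The Grinevich–Novikov formulas for a planar point potential from one circular mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and Novikov found the Faddeev eigenfunctions, the classical eigenfunctions and the scattering data of a point potential in the plane. Their proof rests on two asymptotic expansions and two logarithmic definite integrals. We replace all four by one observation: if $M(r)$ is the mean of $1/(r+2k\omega)$ over unit vectors $\omega$, then $(r^2-4k^2)M(r)^2$ is $0$ or $1$. This gives the renormalized coupling exactly at finite cutoff, and each case of the theorem follows by substitution.

## 1. The theorem

Products such as $k\xi=k_1\xi_1+k_2\xi_2$ are bilinear, and $E=k^2$. Logarithms and square roots are principal.

Fix $\alpha\in\mathbb R$. Following Berezin and Faddeev [2], Grinevich and Novikov [4] define the point potential as the limit, for $N\to\infty$, of the rank-one operators

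$$
V_N\mu=\varepsilon(N)\,u_N\int u_N\mu\,dx,\qquad
u_N(x)=\frac1{4\pi^2}\int_{|\xi|\le N}e^{i\xi x}d\xi,\qquad
\varepsilon(N)=\frac{\alpha}{1-\frac{\alpha}{2\pi}\ln N}.
$$

For $k\in\mathbb C^2\setminus\mathbb R^2$, they start from the following solutions of $-\Delta\mu-2ik\nabla\mu+V_N\mu=0$:

$$
\mu_N=1+c_N\,g_N,\qquad
g_N(x,k)=-\frac1{4\pi^2}\int_{|\xi|\le N}\frac{e^{i\xi x}\,d\xi}{\xi^2+2k\xi},\qquad
c_N(k)=\frac{\varepsilon(N)}{1-\varepsilon(N)g_N(0,k)}.
\tag{1}
$$

The Faddeev Green function is the improper integral $g=\lim_N g_N$.

For nonzero $k,\gamma\in\mathbb R^2$, the value of a function at $k+i0\gamma$ means the limit of its values at $k+i\delta\gamma$ as $\delta\downarrow0$. With $k_\perp=(-k_2,k_1)$, put

$$
\mu_N^+(x,k)=\mu_N(x,k+i0k),\qquad g^+(x,k)=g(x,k+i0k),\qquad g_\pm(x,k)=g(x,k\pm i0k_\perp).
$$

As in [4], the scattering data of an eigenfunction $\psi=e^{ikx}\mu$ are read from the representation

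$$
\mu(x,k)=1-\int_{\mathbb R^2}\frac{e^{i\xi x}H(k,-\xi)}{\xi^2+2k\xi}\,d\xi .
\tag{2}
$$

The same representation for $\psi^+$ and $\psi_\pm$, with $k+i0k$ and $k\pm i0k_\perp$ in the denominator, defines $F$ and $H_\pm$ in place of $H$. The data are

$$
a(k)=H(k,0),\quad b(k)=H(k,2\operatorname{Re}k),\quad f(k,l)=F(k,k-l),\quad h_\pm(k,l)=H_\pm(k,k-l),
$$

where $k,l\in\mathbb R^2$ and $k^2=l^2>0$ in the last two.

**Theorem** ([4, Theorem 1]). *In each case below, assume that the denominator of the coefficient is nonzero; in (b) this is automatic. Then the limits exist at every $x\ne0$ and in $L^1_{\rm loc}(\mathbb R^2)$, and the stated formulas hold.*

*(a) For $k\in\mathbb C^2\setminus\mathbb R^2$ with $k^2\in\mathbb R$,*

$$
\psi:=e^{ikx}\lim_N\mu_N=e^{ikx}(1+c\,g),\qquad a=b=\frac{c}{4\pi^2},\qquad
c=\frac{\alpha}{1-\frac{\alpha}{2\pi}\ln(|\operatorname{Re}k|+|\operatorname{Im}k|)}.
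$$

*(b) For $k\in\mathbb R^2\setminus\{0\}$,*

$$
\psi^+:=e^{ikx}\lim_N\mu_N^+=e^{ikx}(1+c^+g^+),\qquad f=\frac{c^+}{4\pi^2},\qquad
c^+=\frac{\alpha}{1+\frac{\alpha}{4\pi}(\pi i-2\ln|k|)}.
$$

*(c) For $k\in\mathbb R^2\setminus\{0\}$,*

$$
\psi_\pm:=\psi(x,k\pm i0k_\perp)=e^{ikx}(1+c_\pm g_\pm),\qquad h_\pm=\frac{c_\pm}{4\pi^2},\qquad
c_\pm=\frac{\alpha}{1-\frac{\alpha}{2\pi}\ln|k|}.
$$

The exclusion of $x=0$ and of zero denominators is tacit in [4, Theorem 1]. Both exclusions are necessary (Remark 1).

## 2. Earlier work and what is new

Part (b) is classical in the theory of point interactions [1]. Parts (a) and (c) are due to [4].

The proof sketched in [4, §4] uses two large-$N$ expansions of the integral in (1) at $x=0$. One is for real $k$ with the outgoing prescription, and the other is for complex $k$ at real energy. Their constant terms are angular integrals of logarithms, which are evaluated by quoting

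$$
\int_0^{\pi/2}\ln\cos\phi\,d\phi=-\frac\pi2\ln2,\qquad
\int_0^{\pi/2}\ln(s^2\cos^2\phi+t^2\sin^2\phi)\,d\phi=\pi\ln\frac{|s|+|t|}{2}.
$$

To write that proof out, one must track the imaginary parts of the logarithms and bound the remainder in each expansion, and then evaluate these two integrals.

The multipoint paper [5] relies on the same real-energy expansion. The paper [6] recovers the expressions for $\psi$ and $b$ at $E<0$ by a Moutard-type transform. It chooses integration constants to match the known answer and does not treat the limit $N\to\infty$. I know of no other proof of the full theorem.

The new step here is Lemma 1, a single exact identity valid for all nonreal $k$. It simplifies the proof in three ways.

- **No logarithmic definite integral and no asymptotic expansion is used.** We need only that the two residues of the reciprocal of a quadratic are opposite, and an elementary primitive. We do not even locate the roots of the quadratic.
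- **The classical and Faddeev cases are one calculation.** The quantities $\ln(|\operatorname{Re}k|+|\operatorname{Im}k|)$ and $\ln|k|-\pi i/2$ are values of the same function $\log\Lambda$.
- **The energy need not be real.** The outgoing limit can therefore be taken directly from its definition. The theorem also extends to complex energy at no cost (Remark 2).

Lemma 2 verifies the standard fact that the Green functions in the statement exist. Either proof needs this fact, and [4] takes it for granted. We prove it to keep the paper self-contained.

## 3. The identity

Let $k\in\mathbb C^2\setminus\mathbb R^2$. As in Faddeev's work [3], split $k$ along and across its imaginary part. That is, choose orthonormal coordinates in $\mathbb R^2$ with the second axis along $\operatorname{Im}k$, and orient the first axis so that

$$
k=(p,\kappa),\qquad p\ge0,\qquad \operatorname{Im}\kappa>0.
$$

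Put $\Lambda(k)=p-i\kappa$. This number has positive real part.

**Lemma 1.** *For $N>2p$,*

$$
-2\pi g_N(0,k)=\log\frac{N+\sqrt{N^2-4E}}{2}-\log\Lambda(k).
\tag{3}
$$

*Proof.* With $\omega=(\cos\phi,\sin\phi)$, polar coordinates give

$$
-2\pi g_N(0,k)=\int_0^N M(r)\,dr,\qquad M(r)=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{r+2k\omega}.
$$

The double integral converges absolutely, because $|r+2k\omega|\ge|r+2\operatorname{Re}(k\omega)|^{1/2}\,|2\operatorname{Im}\kappa\,\sin\phi|^{1/2}$. The denominator can vanish only if $\sin\phi=0$ and $r=2p$. So $M$ is continuous on $[0,2p)$ and on $(2p,\infty)$.

Substituting $z=e^{i\phi}$, we get

$$
M(r)=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{(p-i\kappa)z^2+rz+(p+i\kappa)}.
$$

The quadratic has discriminant $D=r^2-4E$. If $D\ne0$, the two residues are $\pm1/\sqrt D$. Whichever poles lie inside the circle, it follows that

$$
DM^2\in\{0,1\}.
$$

This also holds when $D=0$. By continuity, $DM^2$ is constant on each of the two intervals.

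*On $[0,2p)$, if $p>0$.* We have $M(0)=0$, because $k\omega$ is odd in $\omega$. So the constant is $0$. Since $D$ vanishes at no more than one point of the interval, $M\equiv0$ there.

*On $(2p,\infty)$.* Since $\kappa^2\notin[0,\infty)$, the number $D=(r^2-4p^2)-4\kappa^2$ avoids $(-\infty,0]$ for $r\ge2p$, so $\sqrt D$ is smooth there. As $r\to\infty$ we have $rM\to1$, hence $M\sqrt D\to1$. So the constant is $1$, and by continuity $M=1/\sqrt D$.

Therefore

$$
\int_0^NM\,dr=\int_{2p}^N\frac{dr}{\sqrt{r^2-4E}}=\Big[\log\big(r+\sqrt{r^2-4E}\,\big)\Big]_{r=2p}^{r=N},
$$

where the quantity under the logarithm stays in the right half-plane. At $r=2p$ it equals $2p+\sqrt{-4\kappa^2}=2p-2i\kappa=2\Lambda$. ∎

## 4. Existence of the Green functions

Write $\|k\|$ for the Hermitian norm.

**Lemma 2.**

*(i) If $k\in\mathbb C^2\setminus\mathbb R^2$, $N'>N\ge4\|k\|$ and $x\neq0$, then $|g_{N'}(x,k)-g_N(x,k)|\le 3/(N|x|)$.*

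*(ii) If $k,\gamma\in\mathbb R^2\setminus\{0\}$ and $N>2|k|$, then the limit $g_N(x,k+i0\gamma)$ exists, uniformly for $x$ in bounded sets.*

*Proof.* (i) Let $P=\xi^2+2k\xi$. For $|\xi|\ge4\|k\|$ we have $|1/P|\le2|\xi|^{-2}$ and $\|\nabla(1/P)\|\le12|\xi|^{-3}$. Integrate by parts once over $N<|\xi|<N'$, in the direction $x/|x|$. This gives

$$
|g_{N'}-g_N|\le\frac1{4\pi^2|x|}\Big(\frac{4\pi}{N}+\frac{4\pi}{N'}+\frac{24\pi}{N}\Big)\le\frac3{N|x|}.
$$

(ii) We have

$$
-4\pi^2g_N(x,k+i\delta\gamma)=\int_0^{2\pi}\!\!\int_0^N\frac{e^{ir\omega x}}{r+2k\omega+2i\delta\gamma\omega}\,dr\,d\phi .
$$

For $\gamma\omega\ne0$, let $\sigma$ be its sign. The pole in $r$ lies in the half-plane $\sigma\operatorname{Im}r<0$. By Cauchy's theorem we may replace $[0,N]$ by the segment from $0$ to $i\sigma N$, followed by the quarter circle $|r|=N$ to $N$.

This path does not depend on $\delta$. On it the numerator is bounded by $e^{N|x|}$, and the denominator has modulus at least $|r+2k\omega|$. The latter is at least $N-2|k|$ on the arc, and at least $|r|^{1/2}|k\omega|^{1/2}$ on the segment. The reciprocals of both bounds are integrable in $(r,\phi)$, so dominated convergence applies. ∎

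By (i), $g$ exists and $|g-g_N|\le3/(N|x|)$. For large $N$, this bound holds at $k+i\delta\gamma$ uniformly in $0<\delta\le1$. By (ii), we may therefore interchange the limits in $N$ and $\delta$. So $g(x,k+i0\gamma)$ exists, and

$$
g(x,k+i0\gamma)=\lim_N g_N(x,k+i0\gamma).
\tag{4}
$$

After multiplication by $|x|$, all these limits are uniform on bounded subsets of $\mathbb R^2\setminus\{0\}$. In particular they hold at each $x\ne0$ and in $L^1_{\rm loc}(\mathbb R^2)$.

## 5. Proof of the theorem

By (1), $c_N=\alpha\big/\big(1-\frac{\alpha}{2\pi}\ln N-\alpha g_N(0,k)\big)$. Inserting (3) cancels $\ln N$ and leaves

$$
c_N(k)=\frac{\alpha}{1-\dfrac{\alpha}{2\pi}\log\Lambda(k)+\dfrac{\alpha}{2\pi}\log\dfrac{1+\sqrt{1-4E/N^2}}{2}}.
\tag{5}
$$

The last logarithm tends to $0$. Hence

$$
\lim_N\mu_N(x,k)=1+\frac{\alpha}{1-\frac{\alpha}{2\pi}\log\Lambda(k)}\,g(x,k)
\tag{6}
$$

for every $k\in\mathbb C^2\setminus\mathbb R^2$ at which the denominator is nonzero. It remains to read off $\Lambda$.

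**(a)** If $k^2$ is real, then $\operatorname{Re}k\perp\operatorname{Im}k$. So $p=|\operatorname{Re}k|$, $\kappa=i|\operatorname{Im}k|$ and $\Lambda=|\operatorname{Re}k|+|\operatorname{Im}k|$. Thus (6) is the formula for $\psi$.

**(b)** At $k+i\delta k$ we have $p=0$ and $\kappa=(1+i\delta)|k|$. So $\Lambda=(\delta-i)|k|$, and $\log\Lambda\to\ln|k|-\pi i/2$ as $\delta\downarrow0$.

For $N>2|k|$, it follows that $c_N(k+i0k)$ is given by (5) with this value of $\log\Lambda$ and with $E=|k|^2$. The denominator is nonzero, since its imaginary part is $\alpha/4$ and it equals $1$ when $\alpha=0$. By Lemma 2(ii) and (4),

$$
\mu_N^+=1+c_N(k+i0k)\,g_N(x,k+i0k)\ \longrightarrow\ 1+c^+g^+ .
$$

**(c)** The vector $k\pm i\delta k_\perp$ has real square, and $\Lambda=(1+\delta)|k|$. Apply (a) and let $\delta\downarrow0$.

**Scattering data.** Applying $\Delta+2ik\nabla$ to (2) gives $\int e^{i\xi x}H(k,-\xi)\,d\xi$, so $\mu$ determines $H$. The same holds for $F$ and $H_\pm$. The functions $1+cg$, $1+c^+g^+$ and $1+c_\pm g_\pm$ are already in the form (2), with

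$$
H\equiv\frac{c}{4\pi^2},\qquad F\equiv\frac{c^+}{4\pi^2},\qquad H_\pm\equiv\frac{c_\pm}{4\pi^2}.
$$

These do not depend on their second argument, which gives the stated values of $a$, $b$, $f$ and $h_\pm$. ∎

## 6. Remarks

The proof above does not depend on these remarks.

**1. The exclusions are necessary.** Let $\alpha\ne0$. By (3), $g_N(0,k)\sim-\frac1{2\pi}\ln N$, so $\mu_N(0,k)$ diverges, and so does $\mu_N^+(0,k)$.

If the denominator in (6) vanishes, then the denominator in (5) tends to $0$. Since $g(\cdot,k)\not\equiv0$, the functions $\mu_N$ then have no limit. These values of $k$ are the contour singularities described in [4, Statement 1].

**2. Complex energy.** Formula (6) holds for all complex $E$, whereas [4, 5] treat real $E$. Its denominator can vanish only when $\Lambda$ is real. In that case $\kappa$ is imaginary and $E=p^2+\kappa^2$ is real. So there are no singular values of $k$ at nonreal energy.

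**3. The far field.** The value of $f$ agrees with the far-field normalization in [4],

$$
\psi^+=e^{ikx}-i\pi\sqrt{2\pi}\,e^{-i\pi/4}f\,\frac{e^{i|k||x|}}{\sqrt{|k||x|}}+o(|x|^{-1/2}).
$$

Indeed, the classical formulas $e^{ikx}g^+=-\frac i4H_0^{(1)}(|k||x|)$ and $H_0^{(1)}(t)\sim\sqrt{2/(\pi t)}\,e^{i(t-\pi/4)}$ again give $f=c^+/4\pi^2$.

**4. Classical antecedents.** The substitution $z=e^{i\phi}$ is the textbook method for trigonometric integrals. The vanishing of $M$ on $[0,2p)$ is a form of the classical fact that a charged elliptic conductor produces no field inside itself. The ellipse here is $\phi\mapsto-2k\omega$. At real energy its logarithmic capacity, which is half the sum of its semi-axes, is $|\operatorname{Re}k|+|\operatorname{Im}k|$.
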